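\documentclass[a4paper,10pt]{amsart}
\usepackage{amsfonts,amsthm,amssymb,enumerate}
\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{ex}[Def]{Example}
\newtheorem{rem}[Def]{Remark}
\theoremstyle{plain}
\newtheorem{prop}[Def]{Proposition}
\newtheorem{thm}[Def]{Theorem}
\newtheorem{lem}[Def]{Lemma}
\newtheorem{cor}[Def]{Corollary}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cA}{{\mathcal A}}

\title{Facet numbers of real canonical curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The convex hull of a real canonical curve of genus $g$ with $s$ ovals can be formed in about $2^{s-1}$ essentially different affine charts, and Kummer bounded the number of facets in each of them. We study all these numbers at once. If $g\geq 20\cdot 2^s$, then every combination allowed by his bounds occurs. For $s\geq\log_2g+O(1)$ this fails, because only $2^{O(g^2)}$ combinations occur in genus $g$. For every topological type we determine the logarithm of the number of combinations up to a constant factor.
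\end{abstract}
\maketitle

\section{Introduction}
A \textit{real curve} will be a smooth projective geometrically irreducible curve $X$ over $\R$ that has a real point. Its \textit{type} is the triple $(g,s,a)$, where $g$ is the genus, $s$ is the number of \textit{ovals}, i.e.\ of components of $X(\R)$, and $a$ is $0$ or $1$ according to whether $X(\R)$ divides $X(\C)$ or not \cite{GH81}. Suppose that $X\subset\pp^{g-1}$ is canonically embedded. The real hyperplanes that miss $X(\R)$ fall into
$$m=2^{s-1}-1+a$$
connected families, which we call \textit{charts}. Each chart $o$ gives a convex hull of $X(\R)$, and we denote the number of its facets by $F_o(X)$. The facets come from odd theta characteristics that are \textit{totally real}, i.e.\ linearly equivalent to a sum of real points. Kummer \cite{Kum19} proved that
\begin{equation}\label{eq:kummer}
 \ell_o\leq F_o(X)\leq 2^{g-1},
\end{equation}
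where $\ell_o\leq(g+1)^2/4$ is an explicit number which is zero for $s<g-1$. His bounds for the number of totally real odd theta characteristics are the sums of \eqref{eq:kummer} over all charts. For $g=3,4$ he showed, with the help of examples from \cite{KRSS18,HKSS18}, that the bounds on the number of facets are attained. Further space sextics with the maximal number of totally real tritangents are constructed in \cite{CLMR}, and signed counts of real contact hyperplanes are given in \cite{Kum26}.

The inequalities \eqref{eq:kummer} treat one chart at a time. We ask whether they are the only restrictions on the \textit{facet vector} $(F_o(X))_o$. Let $\cF(g,s,a)$ be the set of facet vectors of all canonical curves of type $(g,s,a)$. Our first result, Theorem \ref{thm:box}, determines this set for curves with few ovals:
$$\cF(g,s,a)=\{0,1,\ldots,2^{g-1}\}^m\qquad\text{if } g\geq20\cdot2^s.$$
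In this range the numbers of totally real odd theta characteristics in the different charts can also be prescribed independently. Our second result, Theorem \ref{thm:upper}, is a restriction that goes beyond \eqref{eq:kummer}: for every type we have
$$|\cF(g,s,a)|\leq2^{O(g^2)}.$$
For comparison, \eqref{eq:kummer} allows $2^{(1+o(1))g2^g}$ vectors for $M$-curves. Together the two results locate the transition up to an additive constant. Kummer's inequalities describe the facet vectors completely for $s\leq\log_2g-5$, and they do not for $s\geq\log_2g+O(1)$. Finally, Theorem \ref{thm:order} shows that the exponent $g^2$ is optimal and that, uniformly over all types of large genus,
$$\log|\cF(g,s,a)|\asymp g\cdot\min(g,m).$$

Our curves are obtained by smoothing real nodes, a classical technique for which we refer to \cite{Fay73,Cor89,TZ11}. We start from a curve on which all real odd theta characteristics are totally real, and on which the chart can be read off from the ratio of the values of a section at two points. To this curve we attach curves of genus five. Each of them makes a prescribed number of theta characteristics with one given ratio acquire non-real zeros, and does not affect the others. The restriction comes from counting sign vectors on a parameter space of dimension $O(g)$.

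\section{Real curves and their theta characteristics}
\subsection{Charts and facets}\label{sec:charts}
The following facts go back to \cite[\S4]{Vin93}, see \cite[\S2]{Kum19}. The squares of the real local sections of a real theta characteristic $\theta$ orient $X(\R)$, and this orientation is well defined up to global reversal. Every orientation is induced by exactly $2^g$ real theta characteristics. If $X$ is dividing, those inducing the complex orientation have no sections. The other orientations, up to global reversal, correspond to the charts, and each is induced by $2^{g-1}$ odd theta characteristics. There is an affine identification of the theta characteristics of $X_\C$ with $\F_2^{2g}$ for which the set $\cR$ of real odd ones and its partition into charts depend only on the type.

In order to index facet vectors, we number and orient the ovals, using a complex orientation if $a=0$. All such choices are allowed in $\cF(g,s,a)$.

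We call a section \textit{good} if all its zeros are real and simple, and \textit{bad} if it has a non-real zero. A real theta characteristic is good or bad if $h^0=1$ and its section is good or bad. Both properties persist under small deformations of $X$. A supporting hyperplane has even contact at all real points. So it cuts out a facet if and only if its divisor is $2D$, where $D$ consists of $g-1$ distinct real points and $h^0(K-D)=1$. Thus $F_o(X)$ is the number of good theta characteristics inducing $o$.

\subsection{Bands}
Let $C$ be a disjoint union of real curves with oriented real part. A \textit{band} is a pair of real points $p,q$, its \textit{ends}, together with positively oriented real local coordinates $z,w$ at them and a small real \textit{parameter} $\tau\neq0$. We remove small discs around the ends and glue by $zw=-\tau^2$. A band with ends on different ovals merges them, and a band with both ends on one oval splits it. Hence two bands with interlacing ends on one oval leave the number of ovals unchanged.

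Consider finitely many bands with distinct ends which produce a connected curve $C_\tau$. An orientation of $C(\R)$ is \textit{compatible} if, for each band, it agrees with the given one at both ends or at neither. It then orients $C_\tau(\R)$. Replacing $(z,w)$ by $(-z,-w)$ where necessary, we may take it as the given one. The curve $C_\tau$ is dividing if and only if all components of $C$ are dividing and some choice of complex orientations is compatible.

Let $\theta$ be a real theta characteristic on $C$ inducing the given orientation. We glue it by $\sqrt{dw}=\tau z^{-1}\sqrt{dz}$. The result is a real theta characteristic on $C_\tau$ whose parity is that of $h^0(C,\theta)$, compare \cite{Cor89}. Changing signs of parameters does not change $C_\tau$, but it produces $2^b$ different \textit{lifts} of $\theta$, where $b$ is the first Betti number of the dual graph. By counting, every real theta characteristic on $C_\tau$ inducing a compatible orientation is a lift.

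A section $f$ of a lift has Laurent expansions $\sum a_nz^n\sqrt{dz}$ and $\sum b_nw^n\sqrt{dw}$ at the ends of each band. The gluing condition reads
\begin{equation}\label{eq:glue}
 a_{-n-1}=(-1)^n\tau^{2n+1}b_n,\qquad b_{-n-1}=(-1)^{n+1}\tau^{2n+1}a_n\qquad(n\geq0).
\end{equation}
Values of sections are always taken with respect to the chosen coordinates, and convergence is locally uniform away from the ends.

\begin{lem}\label{lem:glue}
Let all parameters tend to zero.
\begin{enumerate}[(i)]
\item Every sequence of nonzero holomorphic sections has, after scaling, a subsequence converging to a nonzero element of $H^0(C,\theta)$.
\item If $h^0(C,\theta)=1$, then the lift has $h^0=1$, with a generator that is holomorphic in the parameters near $0$. If $h^0(C,\theta)=0$, then the lift has a unique section with prescribed polar parts away from the ends, and it is holomorphic in the parameters near $0$.
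\item On a component with $h^0=0$, the section is a bounded linear function of the negative parts of its Laurent expansions on that component.
\item Suppose that real sections, scaled separately on each component, have limits of orders $\mu$ and $\nu$ at the ends of a band. Then $\mu+\nu+1$ zeros tend to the node. If there is just one, it is real.
\end{enumerate}
\end{lem}

\begin{proof}
Remove fixed coordinate discs around the ends and consider the Hilbert space of holomorphic sections with $L^2$ boundary values on the rest. The operator $N$ that takes the negative Laurent parts is Fredholm of index $\chi(\theta)=0$, with kernel $H^0(C,\theta)$. This gives (iii). Condition \eqref{eq:glue} has the form $Nf=A(\tau)f$, where $A$ is a holomorphic family of bounded operators with $A(0)=0$. This gives (i) and the second half of (ii). If $h^0(C,\theta)=1$, the kernel of $N-A(\tau)$ has dimension at most one by semicontinuity and at least one by parity, so it varies holomorphically. Part (iv) is the argument principle.
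\end{proof}

\begin{cor}\label{cor:double}
Add to a real curve a band with small parameter whose ends are general points of one oval. Then every good (bad) theta characteristic has two lifts, and both are good (bad). \qed
\end{cor}

\section{Some auxiliary curves}
\subsection{Probes}
If $\sigma$ is a theta characteristic without sections, its \textit{Szeg\H{o} kernel} $S_\sigma(\cdot,p)$ is the section whose only pole is at $p$, with polar part $z^{-1}\sqrt{dz}$. By the residue theorem, its constant term at $p$ vanishes and $S_\sigma(p,q)=-S_\sigma(q,p)$.

\begin{Def}
A \textit{probe} is a dividing curve $W$ with a complex orientation, two real points $p,q$ and positive local coordinates at them. A \textit{state} is a pair $\alpha=(\sigma,\pm)$, where $\sigma$ is a real theta characteristic inducing the complex orientation. For $c>0$ we put
$$\phi_{\alpha,c}=S_\sigma(\cdot,p)\pm c\,S_\sigma(\cdot,q),\qquad\kappa_\alpha=\pm S_\sigma(p,q).$$
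The state is \textit{good} or \textit{bad} at $c$ if $\phi_{\alpha,c}$ is. It is \textit{critical} at $c$ if all zeros are real and simple except for one real double zero, at which $S_\sigma(\cdot,q)$ does not vanish. We call $c$ a \textit{threshold of level $i$} if one state is critical, $i$ states are good and the others are bad. The probe is \textit{generic} if the $\kappa_\alpha$ are pairwise distinct and the pencils $|\sigma+p+q|$ have no base points.
\end{Def}

These notions do not change if we reverse the orientation and both coordinates. A critical state is good on one side of $c$ and bad on the other. On a generic probe, multiple zeros occur for finitely many $c$ only. Regarding $\phi_{\alpha,c}$ as a section of $\sigma+p+q$ up to scaling, we can also allow $c=0,\infty$.

The differential $S_\sigma(\cdot,p)^2$ determines $\sigma$, and a base point of $|\sigma+p+q|$ other than $p,q$ is a zero $x$ of $S_\sigma(\cdot,p)$ with $S_\sigma(q,x)=0$. So a small general displacement of $q$ makes any probe generic. It moves thresholds only slightly and preserves goodness and badness on compact subsets of $[0,\infty]$.

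\begin{ex}\label{ex:elliptic}
Take $\pp^1$ with $p=\infty$, $q=0$ and coordinates $-1/x$ and $x$. Its two states have the sections $(1\pm c/x)\sqrt{dx}$. A band with ends $1$ and $2$ turns it into a probe of genus one with two ovals, one of which contains $p$ and $q$. By Lemma \ref{lem:glue}, the two states coming from $(1+c/x)\sqrt{dx}$ are good for all $c\in[0,\infty]$. For one of the two $\sigma$ the zero in the band lies on the other oval. The corresponding pencil has odd degree on both ovals, so both states of this $\sigma$ are always good. For the second $\sigma$, the pencil has a real fibre that misses the other oval, and hence a ramification point on that oval. This gives a threshold of level $3$. After displacing $q$, we call this the \textit{elliptic probe}.
\end{ex}

We also need a probe all of whose states can be made bad at the same time.

\begin{lem}\label{lem:tail}
There is a real curve $T$ of type $(2,1,0)$ with a real point and a real local coordinate $w$ at it such that for each of the four real theta characteristics the following holds. The section $f_0$ with polar part $w^{-1}\sqrt{dw}$ is good, and the section $f_1$ with polar part $w^{-2}\sqrt{dw}$ is bad.
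\end{lem}

\begin{proof}
For small $\eta_0>0$ let $T$ be the curve
$$y^2=((x-1)^2+1)(x^2+1)(x^2+\eta_0^2).$$
It has type $(2,1,0)$. Let $\infty_\pm$ be the points where $y/x^3=\pm1$. We take the point $\infty_+$ and $w=-1/x$. For $\eta=\pm\eta_0$ and both choices of sign write
$$(x-1-i)(x\mp i)(x-i\eta)=U+iV$$
with real polynomials $U,V$, so that $y^2=U^2+V^2$. In the two cases we get
$$V=x(1-2x)-\eta(x^2-x-1)\qquad\text{and}\qquad V=-x-\eta(x^2-x+1).$$
Each of these four quadrics has two distinct real roots $x_1,x_2$, and the four pairs of roots are different. Let $P_j=(x_j,-U(x_j))$. Since $(y+U)(y-U)=V^2$, the differential $\frac{y+U}{2y}dx$ has divisor $2(P_1+P_2-\infty_+)$. At $\infty_+$ it equals $(1+O(x^{-2}))dx$. Its square root is therefore $f_0$, all four real theta characteristics arise in this way, and $f_0$ is good.

Let $2\beta$ be the leading coefficient of $V$ and put
$$R=x+\beta\frac{V}{y+U}=x+\beta\frac{y-U}{V}.$$
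This function is regular at $\infty_-$ and equals $x+O(1/x)$ at $\infty_+$. Its other poles are simple poles at $P_1,P_2$. Hence $f_1=-Rf_0$. If $x$ is a non-real root of
$$G=(x^2-\beta^2)V-2\beta xU,$$
then $(x,U-xV/\beta)$ lies on $T$ and is a zero of $R$. In the first case $G$ tends to $-x(x^2+1)$ as $\eta\to0$. In the second case
$$G=-x^3-\tfrac34\eta^2x+\tfrac14\eta^3(x^2-x+1),$$
whose derivative is negative on $\R$ for small $\eta$. So $G$ has non-real roots in both cases.
\end{proof}

\begin{prop}\label{prop:valve}
There is a generic probe of genus five with two ovals, one containing $p$ and one containing $q$, with the following properties. All $64$ states are good for $c\notin(0.9,1.1)$, and the interval $(1,1.1)$ contains a threshold of each level $0,\ldots,63$.
\end{prop}

\begin{proof}
Put $J=[0,0.9]\cup[1.1,\infty]$. Start with the probe $\pp^1$ from Example \ref{ex:elliptic} and join one copy of $T$ to $x=1$ and one to $x=-1$, by bands with the same parameter $\tau$. This gives a probe $W_0$ of type $(4,1,0)$ with $32$ states. At one of the bands, let $a_n$ and $b_n$ be the Laurent coefficients of $\phi_{\alpha,c}$ on $\pp^1$ and on $T$. By \eqref{eq:glue} and Lemma \ref{lem:glue}, on $T$ we have
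$$\phi_{\alpha,c}=-\tau a_0f_0+\tau^3a_1f_1+O(\tau^5).$$
As $f_0$ has no constant term, $b_0=O(\tau^3)$, and all $b_n$ are $O(\tau)$. By \eqref{eq:glue} again, the section on $\pp^1$ is $(1\pm c/x)\sqrt{dx}+O(\tau^4)$, up to scaling. For $c\in J$ the scaled limit on both copies of $T$ is $f_0$, so all states are good. For $c=1$ we have $a_0=O(\tau^4)$ and $|a_1|\to1$ at one of the bands. There the scaled limit is $f_1$, so all states are bad. We fix a small $\tau$ and make $W_0$ generic.

It remains to arrange that the states turn good one at a time. We add to $W_0$ a band whose ends $u,v$ are general real points near $x=1.05$ and $x=-1.05$, and we now write $\tau$ for its parameter. This band separates $p$ from $q$. Each state $\alpha=(\sigma,\pm)$ of $W_0$ has two lifts $(\alpha,\varepsilon)$, $\varepsilon=\pm1$, and they are good on $J$. Let $c_0\in(1,1.1)$ be one of the finitely many values where some $\phi=\phi_{\alpha,c_0}$ has a multiple zero. None of the sections $\phi_{\alpha,c_0}$ vanishes at $u$ or $v$. For $c=c_0+\tau\mu$ with $\mu$ bounded, \eqref{eq:glue} shows that the section of $(\alpha,\varepsilon)$ is
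$$\phi+\tau\bigl(\pm\mu S_\sigma(\cdot,q)+\varepsilon\phi(v)S_\sigma(\cdot,u)-\varepsilon\phi(u)S_\sigma(\cdot,v)\bigr)+O(\tau^2).$$
At a real zero $x$ of $\phi$ of order $k\geq2$, the bracket equals $\pm S_\sigma(x,q)(\mu-\varepsilon\mu_{\alpha,x})$, where
$$\mu_{\alpha,x}=\mp\frac{\phi(v)S_\sigma(x,u)-\phi(u)S_\sigma(x,v)}{S_\sigma(x,q)}.$$
As a function of $u$, this is a section of $\sigma$ with poles exactly at $x,p,q$. Its square determines $\sigma$ and $x$, and thus $\alpha$, because there are no base points. So for general $u,v$ the numbers $\varepsilon\mu_{\alpha,x}$ are pairwise distinct.

For $\mu\neq\varepsilon\mu_{\alpha,x}$ and small $\tau>0$, the zero $x$ splits asymptotically like the $k$-th roots of a nonzero real number. Hence $(\alpha,\varepsilon)$ is good if all zeros of $\phi$ are real of order at most two and $\mu$ lies on the appropriate side of $\varepsilon\mu_{\alpha,x}$ for each double zero $x$. Otherwise it is bad. As $\mu$ increases, the number of good states therefore changes in steps of one, and by the implicit function theorem each step gives a threshold for small $\tau$. For $\mu\ll0$ and $\mu\gg0$ this number is twice the number of good states of $W_0$ just left and just right of $c_0$, respectively. Going through all $c_0$, we get from $0$ to $64$, so every level occurs. Finally we displace $q$.
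\end{proof}

\subsection{Attaching probes}
Let $Y$ be a real curve and $\Theta$ a set of good theta characteristics on $Y$, with sections $f_\theta$. Let $(W_j,p_j,q_j)$, $1\leq j\leq M$, be generic probes. For each $j$ choose points $P_j,Q_j$ on a common oval of $Y$, with equally oriented coordinates, such that the tuple of all these points is general. Put
$$\rho_j(\theta)=|f_\theta(Q_j)/f_\theta(P_j)|.$$
We form a curve $X$ with bands $(P_j,p_j)$ and $(Q_j,q_j)$ of parameters $\tau_j$ and $t_j\tau_j$. Every orientation of $Y(\R)$ extends to a compatible one, and $X$ is dividing if and only if $Y$ is. By \eqref{eq:glue} and Lemma \ref{lem:glue}, we can index the lifts of $\theta\in\Theta$ by the tuples of states $(\alpha_1,\ldots,\alpha_M)$ in such a way that the scaled limit of the section on $W_j$ is $\phi_{\alpha_j,c}$ with $c=t_j\rho_j(\theta)$.

\begin{prop}\label{prop:tune}
Let $t_1^0,\ldots,t_M^0>0$. For some indices $j$ let distinct $\theta_j\in\Theta$ be given such that $t_j^0\rho_j(\theta_j)$ is a threshold of $W_j$. For all other pairs $(j,\theta)$ assume that each state of $W_j$ is good or bad at $t_j^0\rho_j(\theta)$. Let $\Lambda_j$ be the set of lifts of $\theta_j$ for which $\alpha_j$ is critical and all other states are good, and let $0\leq r_j\leq|\Lambda_j|$ be integers. Then the parameters can be chosen such that:
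\begin{enumerate}[(i)]
\item Exactly $r_j$ members of $\Lambda_j$ are good, and the others are bad.
\item Any other lift of a member of $\Theta$ is good if all its states are good, and bad otherwise.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma \ref{lem:glue}, (ii) holds whenever the $\tau_k$ are small and $t$ is near $t^0$. Let $f$ be the section of a member of $\Lambda_j$, normalized at a point of $Y$. Changing the sign of $\tau_k$ only changes the sign of $f|_{W_k}$. So $f|_Y$ and the $\tau_k^{-1}f|_{W_k}$ are holomorphic in $t$ and the $u_k=\tau_k^2$. The discriminant of the two zeros near the double zero on $W_j$ vanishes on an analytic hypersurface $t_j=\Psi(u,(t_k)_{k\neq j})$, and $\Psi=t_j^0$ for $u=0$. The lift is good on one side of it and bad on the other, and the good side is the same for all members of $\Lambda_j$.

We compute $\Psi$ to first order in $u$. The derivative with respect to $u_j$ at $u=0$ does not depend on the states $\alpha_k$, $k\neq j$. Now let $k\neq j$. By \eqref{eq:glue},
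$$f|_{W_k}=-\tau_k\bigl(f(P_k)S_\sigma(\cdot,p_k)\pm t_kf(Q_k)S_\sigma(\cdot,q_k)\bigr)+\text{higher terms}.$$
Take the constant terms at $p_k,q_k$ and use \eqref{eq:glue} again. This shows that at $u=0$ we have $\partial f|_Y/\partial u_k=\pm t_k\kappa_{\alpha_k}\dot f_k$ modulo $f_{\theta_j}$. Here the sign does not depend on the lift, and $\dot f_k$ is a section of $\theta_j$ with simple poles at $P_k,Q_k$ whose leading coefficients are $f_{\theta_j}(Q_k)$ and $-f_{\theta_j}(P_k)$. The function $\dot f_k/f_{\theta_j}$ is not constant. Since the points are general, the difference $\beta_{jk}$ of its values at $P_j$ and $Q_j$ is nonzero. For $u_j=0$ the function $\Psi$ is a constant multiple of $|f(P_j)/f(Q_j)|$. Hence
$$\partial\log\Psi/\partial u_k=\pm t_k\kappa_{\alpha_k}\beta_{jk}\qquad\text{at }u=0.$$

Put $u_k=\lambda_k\epsilon$ with general $\lambda_k>0$, and $t_k=t_k^0(1+\mu_k\epsilon)$. Then
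$$\Psi=t_j^0\Bigl(1+\epsilon\Bigl(\gamma_j+\sum_{k\neq j}\pm\lambda_kt_k^0\kappa_{\alpha_k}\beta_{jk}\Bigr)+O(\epsilon^2)\Bigr),$$
where $\gamma_j$ does not depend on the lift. The coefficient of $\epsilon$ does not depend on the $\mu_k$. It takes different values on different members of $\Lambda_j$, because the probes are generic. For each $j$ we choose $\mu_j$ different from all these values and on the good side of exactly $r_j$ of them. Then (i) holds for small $\epsilon>0$.
\end{proof}

\subsection{Hyperelliptic curves with bands}
Let $H$ be the curve $y^2=\prod_{i=1}^{2h+2}(x-e_i)$ with real $e_i$ and $h\geq2$. Each of its theta characteristics is real and is given by a set $I$ of $h+1-2k$ indices, $k\geq0$. Its sections are the $A(x)\phi_I$ with $\deg A<k$, where
$$\phi_I^2=\pm\prod_{i\in I}(x-e_i)\,\frac{dx}{y}.$$
For $k=0$ the set $I$ can be replaced by its complement.

We orient $H(\R)$ in any way and take bands $(p_j,q_j)$, $1\leq j\leq n$, with general ends, where $n\geq h$. Bands on $H$ alone always give an even value of $g+1-s$. We therefore allow one further \textit{band through $E$}. It consists of an elliptic curve $E$ with one oval and two bands $(p_0,q_0)$, $(p_0',q_0')$ with general $q_0,q_0'\in E$ and $p_0,p_0'\in H$, where $p_0$ is close to $(e_1,0)$. It has the same effect on the ovals as an ordinary band and raises the genus by two.

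\begin{lem}\label{lem:hyper}
The point $p_0$ and the parameters can be chosen such that every odd lift, for every compatible orientation, is good. Moreover, its scaled section is on $H$ as close as we wish to some $R(x)\phi_I$. Here $R$ is a rational function of degree at most $h$ whose finite zeros and poles are among $e_1$, $x(p_0)$ and the $x(p_j),x(q_j)$ with $1\leq j\leq h$.
\end{lem}

\begin{proof}
Give the $j$-th band the parameter $\epsilon^j\tau$ and the bands at $E$ the parameters $\tau$ and $\delta\tau$, where $\tau\ll\delta\ll\epsilon\ll1$. Let $f$ be a limit of real sections for $\tau\to0$ as in Lemma \ref{lem:glue}(i), and let $\psi\in H^0(C,\theta)$. Apply the residue theorem to the product of $\psi$ with these sections. By \eqref{eq:glue}, the sum of the terms $f(q)\psi(p)-f(p)\psi(q)$ over all bands, weighted by the signed parameters, is zero. We write
$$\beta(f,\psi)=\sum_{j=1}^n\pm\epsilon^j\bigl(f(q_j)\psi(p_j)-f(p_j)\psi(q_j)\bigr).$$
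We will show that the scaled limit on each component is unique up to a factor, is good, and vanishes at no end. Uniqueness implies $h^0=1$ for small $\tau$, since otherwise there would be sections vanishing at a fixed general point. Lemma \ref{lem:glue}(iv) then shows that the lift is good.

First let $E$ be absent or $\theta|_E$ even. Then $k=2l+1$, and $f|_H$ is in the kernel of $\beta$. For $j\leq l$ take $\psi=A\phi_I$, where the $2l$ roots of $A$ are the $x$-coordinates of $q_{l+1}$ and of $p_1,q_1,\ldots,p_l,q_l$ except $q_j$. For $f$ of norm one we get
$$f(p_j)\psi(q_j)=\pm\epsilon^{l+1-j}\bigl(f(q_{l+1})\psi(p_{l+1})+O(\epsilon)\bigr),$$
and similarly with $p_j$ and $q_j$ interchanged. So for $\epsilon\to0$ the section $f|_H$ tends to a multiple of $\prod_{j\leq l}(x-x(p_j))(x-x(q_j))\,\phi_I$. Therefore the kernel is a line, and $f|_H$ is good and nonzero at all ends except possibly those with $1\leq j\leq l$. The displayed equation shows that it is nonzero there too. The scaled limit on $E$ is $S(\cdot,q_0)+\delta'S(\cdot,q_0')$ with $0\neq\delta'=O(\delta)$, which is good.

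Next let $\theta|_E$ be odd and $k=0$. Then $f|_E$ vanishes nowhere, and the scaled limit on $H$ is $S(\cdot,p_0)+\delta'S(\cdot,p_0')$. We may assume $1\in I$. Then $S(\cdot,p_0)$ is close to a multiple of $\phi_I/(x-e_1)$, whose zeros are $h$ distinct Weierstrass points. This gives the claim.

Finally let $\theta|_E$ be odd and $k=2l>0$. The equations become $\ell(f)=0$ and $\beta(f,\cdot)=\gamma\ell$ on $H^0(H,\theta)$. Here $\ell(\psi)=\psi(p_0)+\delta'\psi(p_0')$ with $0\neq\delta'=O(\delta)$, and $\gamma=\pm f(q_0)$. The form $\beta$ is nondegenerate, since the lowest term in $\epsilon$ of its Pfaffian is a nonzero multiple of a Vandermonde determinant. So $f|_H$ and $f|_E$ are both nonzero, and $f|_H$ spans the kernel of $\beta$ on $\ker\ell$. For $\delta'=0$ the argument of the first case applies with $(x-x(p_0))\phi_I$ in place of $\phi_I$. It gives a good section that vanishes at no end except $p_0$. For small $\delta'\neq0$ we also get $f(p_0)=-\delta'f(p_0')\neq0$.
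\end{proof}

\begin{prop}\label{prop:base}
Let $\Pi$ be a nonempty set of orderings of $\{1,\ldots,s\}$, and let $(g,s,a)$ be a type with $g\geq3s|\Pi|+4$. There is a curve $Y$ of this type all of whose real odd theta characteristics $\theta$ are good, and for each $\pi\in\Pi$ there are points $P_\pi,Q_\pi$ on a common oval, with coordinates, such that $|f_\theta(Q_\pi)/f_\theta(P_\pi)|$ is as close as we wish to $2^{\nu_\pi(\theta)}$. Here
$$\nu_\pi(\theta)=\sum_{k=1}^{s-1}\nu_k3^{s-k},\qquad\nu_k\in\{-1,0,1\},$$
and $\nu_k=0$ if and only if $f_\theta^2$ has the same sign on the ovals numbered $\pi(k)$ and $\pi(k+1)$.
\end{prop}

\begin{proof}
Write $\Pi=\{\pi_1,\ldots,\pi_r\}$ and $h=sr+1$. Define $0<\gamma_1<\cdots<\gamma_{s-1}<1$ by $1+1/\gamma_k=4^{3^{s-k}}$. For large $L$ consider the $h+1$ numbers
$$0,\qquad(2i+1)L\quad(0\leq i\leq r),\qquad2iL+\gamma_k\quad(1\leq i\leq r,\ 1\leq k<s).$$
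Let the $e_i$ be the endpoints of very short intervals around them, which we call gaps, with $e_1$ near $0$. The ovals of $H$ lie between consecutive gaps. We label the $s$ ovals between $(2i-1)L$ and $(2i+1)L$ from left to right by $\pi_i(1),\ldots,\pi_i(s)$, and the two remaining ovals by $1$. We give $H(\R)$ the complex orientation, which we reverse on the oval through infinity if $a=1$.

Now merge all ovals with the same label by $h+1-s$ bands. If $g+1-s$ is odd, we let one of them go through $E$. Then add pairs of interlacing bands over the interval $[1,2]$ until the genus is $g$. As $g\geq3h+1$, there are at least $h$ of these last bands, and we list them first in Lemma \ref{lem:hyper}. The resulting curve $Y$ has type $(g,s,a)$. Every orientation of $Y(\R)$ comes from a compatible one, so all real odd theta characteristics are good.

Let $P_{\pi_i}$ and $Q_{\pi_i}$ lie over $2iL$ and $2iL-1$, with coordinate $x$. Consider the quotient of the absolute values of $R^2\phi_I^2/dx$ at $Q_{\pi_i}$ and $P_{\pi_i}$. If $I$ contains $\nu_k+1$ endpoints of the gap at $2iL+\gamma_k$, then this gap contributes a factor close to $(1+1/\gamma_k)^{\nu_k}$. The other gaps and $R$ contribute factors that tend to $1$ for $L\to\infty$. This gives the formula. The complex orientation of $H$ is defined by $\prod_\xi(x-\xi)\,dx/y$, where $\xi$ runs through the centres of the gaps. So the sign of $\phi_I^2$ changes across the gap at $2iL+\gamma_k$ exactly when $\nu_k\neq0$.
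\end{proof}

The following construction of a small set $\Pi$ is due to Lipski \cite{Lip78}.

\begin{lem}\label{lem:lipski}
There is a set $\Pi$ of at most $2^{s+1}/s$ orderings of $\{1,\ldots,s\}$ such that every subset is an interval in one of them.
\end{lem}

\begin{proof}
The subsets of an $n$-element set are covered by $\binom{n}{\lfloor n/2\rfloor}\leq2^n/\sqrt{n+1}$ maximal chains. Split $\{1,\ldots,s\}$ into parts of sizes $\lfloor s/2\rfloor$ and $\lceil s/2\rceil$. We obtain orderings of the first part whose final segments include all its subsets, and orderings of the second part with the same property for initial segments. Take all concatenations.
\end{proof}

\section{Some sign vectors}
By the \textit{degree} of an algebraic set we mean the sum of the degrees of its irreducible components. We use three known estimates. A subset of $\C^N$ defined by equations of degree at most $d$ has degree at most $d^N$, and the degree does not grow when we take the closure of a linear projection \cite{Hei83}. The polynomials of degree at most $t$ on an irreducible variety of dimension $k$ and degree $\Delta$ form a space of dimension at most $\Delta\binom{t+k}{k}$ \cite{Cha89}. Finally, $r$ real polynomials of degree at most $d$ take at most $(O(rd))^j$ sign vectors in $\{-1,0,1\}^r$ on $\R^j$ \cite{War68,PR93}.

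Bounds for sign vectors on a variety that do not involve the ambient dimension are proved in \cite{BP24}. We need one that remains small when the degree of the variety is exponential in its dimension. The proof uses Kronecker's method of recovering the coordinates from generic linear forms.

\begin{lem}\label{lem:signs}
Let $k\geq1$ and $d\geq64k^2$, and let $Z\subset\C^N$ be an algebraic set of dimension at most $k$ and degree at most $d^k$. Then any $d$ real polynomials of degree at most $d$ take at most $d^{O(k)}$ sign vectors on $Z\cap\R^N$. The implied constant is absolute.
\end{lem}

\begin{proof}
Let first $Z'$ be irreducible of dimension at most $k$ and degree at most $d^{2k}$. Put $j=8k$ and let $L$ be a $j\times N$ matrix of indeterminates. Since
$$\binom{d+j}{j}>(d/j)^j\geq d^{4k}\geq d^{2k}\binom{d+k}{k},$$
the monomials of degree at most $d$ in $Lx$, $x\in Z'$, are linearly dependent over $\C(L)$. So there is a nonzero polynomial $\Phi(L,z)$, of degree at most $d$ in $z=(z_1,\ldots,z_j)$, with $\Phi(L,Lx)=0$ for all $x\in Z'$. We choose its degree in $z$ minimal. Then some partial derivative $\Phi_{z_i}(L,Lx)$ does not vanish identically. Differentiation with respect to $L_{ir}$ gives
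$$x_r\,\Phi_{z_i}(L,Lx)=-\Phi_{L_{ir}}(L,Lx)\qquad(x\in Z',\ 1\leq r\leq N).$$
Fix a real $L$ for which the hypersurface $\Phi_{z_i}(L,Lx)=0$ does not contain $Z'$. The real points of $Z'$ off this hypersurface are then values of one real rational map on $\R^j$, with numerators and a positive common denominator of degree at most $2d$. Hence they give at most $(O(d^3))^j$ sign vectors.

We apply this to the components of $Z$, then to the components of their intersections with the respective hypersurfaces, and so on. Each round lowers the dimension and multiplies the total degree by at most $d$. Thus at most $(k+1)d^{2k}$ varieties occur, each of degree at most $d^{2k}$.
\end{proof}

\section{Canonically embedded curves}
We can now determine the facet vectors of curves with few ovals.

\begin{thm}\label{thm:box}
Let $(g,s,a)$ be a type with $g\geq20\cdot2^s$. For each chart $o$ let an integer $0\leq N_o\leq2^{g-1}$ be given. Then there is a canonical curve $X$ of this type with $F_o(X)=N_o$ for all $o$. Moreover, exactly $N_o$ totally real odd theta characteristics of $X$ induce $o$.
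\end{thm}

\begin{proof}
Let $W$ be the probe from Proposition \ref{prop:valve}, with thresholds $c_0,\ldots,c_{63}$ of levels $0,\ldots,63$. Let $\Pi$ be as in Lemma \ref{lem:lipski} and $M=4m$. Since
$$g-6M\geq8\cdot2^s\geq3s|\Pi|+4,$$
Proposition \ref{prop:base} provides a curve $Y$ of type $(g-6M,s,a)$. Let $\Theta$ be the set of its real odd theta characteristics.

For each chart $o$ choose $\pi\in\Pi$ in which the ovals of one sign form an interval. Then at most two of the digits $\nu_k$ are nonzero, so $\nu_\pi$ takes at most four values on the members of $\Theta$ inducing $o$. None of these values is taken in another chart, because $\nu_\pi$ determines its digits and the digits determine the chart. The corresponding level sets partition $\Theta$ into at most $M$ classes $\cA_j$. For each class we attach a copy of $W$ at general points near the corresponding $P_\pi,Q_\pi$. If there are fewer than $M$ classes, we attach further copies with $t_j^0$ so large that all their states are good for all $\theta$. Each copy raises the genus by six and does not change $s$ or $a$. So we get a curve of type $(g,s,a)$, and its real odd theta characteristics are the lifts of the members of $\Theta$.

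Put $n=64^{M-1}$. The class $\cA_j$ has $64|\cA_j|n$ lifts. It suffices to show that, simultaneously for all $j$, any prescribed number of them can be made good and the others bad. Write this number as
$$(i|\cA_j|+l)\,n+r_j,\qquad0\leq i\leq63,\quad0\leq l<|\cA_j|,\quad0\leq r_j\leq n.$$
The numbers $\rho_j(\theta)$ are pairwise distinct, since the points are general and no two $f_\theta^2$ are proportional. Hence there is a $\theta_j\in\cA_j$ such that, with $t_j^0=c_i/\rho_j(\theta_j)$, exactly $l$ of the numbers $t_j^0\rho_j(\theta)$, $\theta\in\cA_j$, lie on the good side of $c_i$. If the approximation in Proposition \ref{prop:base} is fine enough, then all these numbers are so close to $c_i$ that only the critical state changes between them. For $\theta\notin\cA_j$ the number $t_j^0\rho_j(\theta)$ is close to $2^\nu c_i$ with an integer $\nu\neq0$, so all states of $W_j$ are good. Thus $|\Lambda_j|=n$, and Proposition \ref{prop:tune} gives the prescribed numbers. A small deformation makes the curve non-hyperelliptic. The last assertion holds because bad theta characteristics are not totally real.
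\end{proof}

\begin{rem}
With one ordering for each chart, the same proof shows that the facet numbers in any $r\geq1$ given charts can be prescribed as soon as $g\geq3rs+24r+4$.
\end{rem}

For curves with more ovals there are further restrictions. No genericity is assumed in the next theorem.

\begin{thm}\label{thm:upper}
There is an absolute constant $C$ such that $|\cF(g,s,a)|\leq2^{Cg^2}$ for every type with $g\geq3$.
\end{thm}

\begin{proof}
\textit{A parameter space.} Let $n=10g$ and $d_r=h^0(rK)$. Take a non-hyperelliptic complex curve with $n$ distinct points and trivializations of $K$ at them. For $1\leq r\leq5$, evaluation identifies $H^0(rK)$ with a subspace $V_r\subset\C^n$. We require each $V_r$ to be a graph over the first $d_r$ coordinates, which holds for general points. The tuples $V=(V_1,\ldots,V_5)$ obtained in this way form an irreducible constructible set $B$ of dimension $k\leq23g$ in an affine space of dimension $O(g^2)$. They satisfy the cubic equations $V_1V_r\subset V_{r+1}$, where vectors are multiplied coordinatewise.

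We claim that $B$ is open, in the classical topology, in the set of solutions of these equations. Near a point of $B$ the maps $\operatorname{Sym}^rV_1\to V_r$ are surjective by Noether's theorem, so their kernels $I_r$ are vector bundles. The ideal of a canonical curve is $4$-regular. Hence its part of degree at least four is generated by $I_4$, with linear syzygies. These syzygies lift, because $V_1\otimes I_4\to I_5$ is a surjective map of vector bundles. So $I_4$ defines a flat family. Its members are smooth curves of genus $g$ and degree $2g-2$ through the $n$ points of $\pp^{g-1}$ given by $V_1$. They are nondegenerate, hence canonical, and the claim follows.

Let $B^\circ\subset B$ be the open subset where all theta characteristics have $h^0\leq1$. It is dense, see \cite{Tei87}. Let $\tilde B$ be the set of tuples $(V,(\omega_\theta)_{\theta\in\cR})$ of the following kind. We have $V\in B^\circ$, and for some affine identification of the theta characteristics with $\F_2^{2g}$ each $\omega_\theta\in V_1$ is the square of a section of $\theta$ and has first coordinate $1$. The set $\tilde B$ is constructible of pure dimension $k$, and the fibres of $\tilde B\to B^\circ$ have at most $2^{2g(2g+1)}$ points. Let $Z\subset\C^N$ be its closure, where $N=2^{O(g)}$.

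\textit{The degree of $Z$.} Consider the projection of $\tilde B$ to any $k$ of the $N$ coordinates. These involve at most $k$ of the $\omega_\theta$. A nonzero differential $\omega$ has a divisor of the form $2D$ if and only if there are $\alpha\in V_2$ and $\psi\in V_3$ such that $\alpha^2=\omega\psi$ and $\psi$ has no zero in common with $\omega$. Indeed, $|2K-D|$ has degree $3g-3\geq2g$ and thus no base points. So the $k$-dimensional set of tuples consisting of $V\in B^\circ$ and $k$ such normalized differentials is a projection of an open subset of an algebraic set defined by equations of degree at most three in $O(g^2)+3nk=O(g^2)$ unknowns. Its closure therefore has degree $2^{O(g^2)}$. It follows that a general fibre of our projection of $\tilde B$ has at most $2^{O(g^2)}$ points. Intersecting the closure of $Z$ in $(\pp^1)^N$ with $k$ divisors of multidegree $(1,\ldots,1)$, we obtain
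$$\deg Z\leq N^k\cdot2^{O(g^2)}=2^{O(g^2)}.$$

\textit{Detecting facets.} Let $X$ be any real canonical curve of type $(g,s,a)$. Approximate it by real curves all of whose theta characteristics have $h^0\leq1$. After passing to a subsequence, the theta hyperplanes converge. For each $\theta\in\cR$ we get a real differential $\omega_\theta$ on $X$ with divisor $2D$, $D\in|\theta|$. Choosing general real points and real trivializations, we obtain a real point of $Z$. Let $\eta_1,\ldots,\eta_g$ be the standard basis of the graph $V_1$. By generality, no coordinate of $\omega=\omega_\theta$ vanishes, and $\omega$ and $\eta_1$ have no common zero. The real quadratic form
$$Q_\theta(\eta)=\sum_{x\in D}\bigl(\eta/\eta_1\bigr)(x)^2$$
on $V_1$, where points are counted with multiplicity, has $g-1$ positive eigenvalues if and only if $D$ consists of $g-1$ independent real points. This means that $\theta$ is good.

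Now $2Q_\theta(\eta)$ is the trace of $m_\eta^2$, where $m_\eta$ is multiplication by $\eta/\eta_1$ on $V_3/\omega V_2=H^0(3K|_{2D})$. The vectors in $V_3$ whose first $d_2$ coordinates vanish form a complement $U$ of $\omega V_2$. For $u\in U$, the vector $u'=m_\eta u$ is determined by the nonsingular square linear system
$$\eta u=\eta_1u'+\omega v,\qquad u'\in U,\ v\in V_3,$$
in $V_4$. By Cramer's rule, a positive multiple of the Gram matrix of $Q_\theta$ has entries that are fixed real polynomials of degree $O(g)$ on $\C^N$. Its signature is determined by the signs of the coefficients of its characteristic polynomial. So the set of good $\theta\in\cR$ is determined by the signs of $g|\cR|$ polynomials of degree $O(g^2)$ at a real point of $Z$. Lemma \ref{lem:signs}, with $23g$ in place of $k$ and $d=2^{O(g)}$, leaves $2^{O(g^2)}$ possibilities for this set. Numbering and orienting the ovals contributes a factor of at most $s!\,2^s$.
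\end{proof}

\begin{cor}\label{cor:threshold}
There is an absolute constant $C'$ with the following property. The inequalities \eqref{eq:kummer} characterize the facet vectors of type $(g,s,a)$ among all integer vectors if $s\leq\log_2g-5$, and they do not if $s\geq\log_2g+C'$.
\end{cor}

\begin{proof}
The first part is Theorem \ref{thm:box}. For the second we may assume $g\geq5$. Then \eqref{eq:kummer} allows at least $2^{g-1}-(g+1)^2/4\geq2^{g/2}$ values in each chart, and $2^{gm/2}>2^{Cg^2}$ for $m>2Cg$.
\end{proof}

We finish by showing that Theorem \ref{thm:upper} and the inequalities \eqref{eq:kummer} together give the right order of magnitude for all types, including $M$-curves.

\begin{thm}\label{thm:order}
There are absolute constants $c,C>0$ such that for every type with $g$ sufficiently large we have
$$c\,g\min(g,m)\leq\log_2|\cF(g,s,a)|\leq C\,g\min(g,m).$$
\end{thm}

\begin{proof}
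The upper bound follows from \eqref{eq:kummer} and Theorem \ref{thm:upper}.

For the lower bound suppose first that $s\leq g/2$. Put $s_0=\min(s,\lfloor\log_2(g/40)\rfloor)$ and $g_0=g-s+s_0\geq g/2$. Theorem \ref{thm:box} applies to the type $(g_0,s_0,a)$, and on the curves from its proof every real odd theta characteristic is good or bad. Add $s-s_0$ bands, each of which splits an oval. By Corollary \ref{cor:double}, this multiplies the facet numbers in the old charts by $2^{s-s_0}$. Hence $\log_2|\cF(g,s,a)|\geq(g_0-1)(2^{s_0-1}-1+a)$, which suffices.

Now let $s>g/2$. Apply Lemma \ref{lem:hyper} with $h=\lceil\log_2g\rceil+2$ and $h$ splitting bands. If $a=1$ and $g+1-s$ is odd, add a splitting band through $E$. If $a=1$ and $g+1-s$ is even, add a merging band for which the complex orientation is not compatible. We get a curve $Y$ of type $(g_1,s_1,a)$ with $g_1=O(\log g)$, where $g_1+1-s_1$ is at most $g+1-s$ and has the same parity. In at least $g$ charts of $Y$ all odd theta characteristics are good. Choose $M=\lfloor g/5\rfloor$ of these charts, let $\Theta$ consist of their odd theta characteristics, and pick $\theta_j$ in the $j$-th chart.

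Attach $M$ elliptic probes to disjoint short arcs of $Y(\R)$. Each adds two to the genus and two to the number of ovals. Choose $t_j^0$ such that $t_j^0\rho_j(\theta_j)$ is a threshold. Since the points are general, no multiple zeros occur at the other values $t_j^0\rho_j(\theta)$. At least two states of the elliptic probe are always good, so $|\Lambda_j|\geq2^{M-1}$. By Proposition \ref{prop:tune}, the facet numbers in our $M$ charts independently take more than $2^{M-1}$ values each. For large $g$ we have $s_1+2M\leq s$. So we can reach the type $(g,s,a)$ by adding splitting bands and pairs of interlacing bands, and then deform to a non-hyperelliptic curve. Corollary \ref{cor:double} gives $\log_2|\cF(g,s,a)|\geq M(M-1)$.
\end{proof}

\begin{rem}
We have not determined the best constants in Corollary \ref{cor:threshold}. Theorem \ref{thm:upper} is proved by counting, so it does not exhibit a particular vector that satisfies \eqref{eq:kummer} and is not a facet vector. It would be interesting to find an explicit inequality between the facet numbers of an $M$-curve in different charts.
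\end{rem}

\begin{thebibliography}{HKSS18}

\bibitem[BP24]{BP24}
S.~Basu and L.~Parida, \emph{Bounds on the realizations of zero-nonzero patterns and sign conditions of polynomials restricted to varieties and applications}, arXiv:2411.11729.

\bibitem[Cha89]{Cha89}
M.~Chardin, \emph{Une majoration de la fonction de Hilbert et ses cons\'equences pour l'interpolation alg\'ebrique}, Bull. Soc. Math. France 117 (1989), 305--318.

\bibitem[CLMR]{CLMR}
M.~A. Cueto, Y.~Len, H.~Markwig and Y.~Ren, \emph{Tropical methods for building real space sextics with totally real tritangent planes}, arXiv:2512.24277.

\bibitem[Cor89]{Cor89}
M.~Cornalba, \emph{Moduli of curves and theta-characteristics}, Lectures on Riemann surfaces (Trieste, 1987), World Scientific, 1989, 560--589.

\bibitem[Fay73]{Fay73}
J.~D. Fay, \emph{Theta functions on Riemann surfaces}, Lecture Notes in Math. 352, Springer, 1973.

\bibitem[GH81]{GH81}
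B.~H. Gross and J.~Harris, \emph{Real algebraic curves}, Ann. Sci. \'Ecole Norm. Sup. (4) 14 (1981), 157--182.

\bibitem[Hei83]{Hei83}
J.~Heintz, \emph{Definability and fast quantifier elimination in algebraically closed fields}, Theoret. Comput. Sci. 24 (1983), 239--277.

\bibitem[HKSS18]{HKSS18}
J.~D. Hauenstein, A.~Kulkarni, E.~C. Sert\"oz and S.~N. Sherman, \emph{Certifying reality of projections}, Mathematical Software -- ICMS 2018, Springer, 2018.

\bibitem[KRSS18]{KRSS18}
A.~Kulkarni, Y.~Ren, M.~Sayyary Namin and B.~Sturmfels, \emph{Real space sextics and their tritangents}, Proceedings of ISSAC 2018; arXiv:1712.06274.

\bibitem[Kum19]{Kum19}
M.~Kummer, \emph{Totally real theta characteristics}, Ann. Mat. Pura Appl. 198 (2019); arXiv:1802.05297.

\bibitem[Kum26]{Kum26}
M.~Kummer, \emph{A signed count of $2$-torsion points on real abelian varieties}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 27 (2026), 305--335.

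\bibitem[Lip78]{Lip78}
W.~Lipski, \emph{On strings containing all subsets as substrings}, Discrete Math. 21 (1978), 253--259.

\bibitem[PR93]{PR93}
R.~Pollack and M.-F. Roy, \emph{On the number of cells defined by a set of polynomials}, Mathematika 40 (1993), 137--143.

\bibitem[Tei87]{Tei87}
M.~Teixidor i Bigas, \emph{Half-canonical series on algebraic curves}, Trans. Amer. Math. Soc. 302 (1987), 99--115.

\bibitem[TZ11]{TZ11}
M.~P. Tuite and A.~Zuevsky, \emph{The Szeg\H{o} kernel on a sewn Riemann surface}, Comm. Math. Phys. 306 (2011); arXiv:1002.4114.

\bibitem[Vin93]{Vin93}
V.~Vinnikov, \emph{Self-adjoint determinantal representations of real plane curves}, Math. Ann. 296 (1993), 453--479.

\bibitem[War68]{War68}
H.~E. Warren, \emph{Lower bounds for approximation by nonlinear manifolds}, Trans. Amer. Math. Soc. 133 (1968), 167--178.

\end{thebibliography}
\end{document}
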